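\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem*{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\cl}{\operatorname{cl}}

\title{An elementary construction of Lyapunov stable fixed points in $\R^3$ with rapidly growing indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ruiz del Portal and Salazar proved that the indices of the iterates of an orientation preserving homeomorphism of $\R^3$ can grow arbitrarily fast at a Lyapunov stable fixed point which is the only periodic point. We give a short proof with an explicit homeomorphism. Its indices are obtained by retracting onto the unit ball, and its stability is read off from one positively invariant neighborhood. Neither the Conley index nor Wilson's plug theorem is needed.
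\end{abstract}

\centerline{\bf 1. Introduction.}
\medskip

How much does the stability of a fixed point say about its index? In the plane it says everything: an isolated, Lyapunov stable fixed point of a homeomorphism has index $1$ (\cite{DO}, \cite{RP}). From dimension three on, a stable isolated zero of a vector field can have any index (Bonatti and Villadelprat \cite{BV}; see also Erle \cite{E}).

For the whole sequence $\{i(f^n,p)\}_{n\geq 1}$ of indices of the iterates there is also the question of growth. The sequence always satisfies Dold's congruences (\cite{Do}). It is bounded if $f$ is $C^1$ (Shub and Sullivan \cite{SS}), and it is periodic if $f$ is a homeomorphism of $\R^3$ and $\{p\}$ is an isolated invariant set (Le Calvez, Ruiz del Portal and Salazar \cite{LRS}). On the other hand, Babenko and Bogatyi (\cite{BB}) realized every Dold sequence in $\R^3$, allowing periodic orbits to accumulate on $p$.

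Ruiz del Portal and Salazar showed in \cite{RS1} that there is no bound on the growth even when $p$ is stable and there are no other periodic points. Our purpose is to give a simpler proof of their two theorems. In both, $\{c_n\}_{n\geq1}$ is an arbitrary sequence of positive numbers.

\begin{Thm}
There is an orientation preserving homeomorphism $f$ of $\R^3$ with $\Fix(f)=\Per(f)=\{0\}$ and $\limsup |i(f^n,0)|/c_n=\infty$, and there are homeomorphisms $f_m$ converging to $f$ uniformly on compact sets, such that for every closed ball $B$ with center $0$:

a) $f(B)\cap B$ is a topological ball and $\Inv(B,f)=B\cap\{z=0\}$;

b) $\Inv(B,f_m)=\{0\}$ for all $m$;

c) $i(f_m^n,0)=i(f^n,0)$ whenever $m\geq n$.
\end{Thm}

\begin{Thm}
There is an orientation preserving homeomorphism $h$ of $\R^3$ with $\Fix(h)=\Per(h)=\{0\}$ and $\limsup |i(h^n,0)|/c_n=\infty$ for which $0$ is Lyapunov stable. For $c_n=e^{n^2}$ this gives $\limsup \frac1n\log|i(h^n,0)|=\infty$.
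\end{Thm}

In \cite{RS1} the indices are found by approximating with maps for which $\{0\}$ is an isolated invariant set, and passing to the quotients of their filtration pairs. Stability is then obtained by inserting infinitely many Wilson plugs (\cite{W}) in a flow and pasting suitable time-$t$ maps into the example. The same authors later realized all Dold sequences at stable fixed points (\cite{RS2}). According to its abstract, that work also relies on Conley index techniques, and we do not reprove its stronger result. The more recent realization theorems of Hern\'andez-Corbato (\cite{H}), for continuous maps, and of Graff and Top\'or (\cite{GT}), for orientation reversing homeomorphisms, do not assert stability.

Here $f$, $f_m$ and $h$ all have the form $V\circ T$. The map $T$ preserves the spheres centered at $0$, and $V$ moves each point along its ray by half its distance to a closed set $Z$, in logarithmic coordinates. One proposition excludes periodic orbits and gives the indices for all such maps, with no approximation. To stop the orbits that move away from $0$ we then add some perforated discs to $Z$ and let $T$ rotate them.

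Several ingredients are borrowed. The rotating bands of Section 3, with rational angles tending to an irrational one, come from \cite{RS1}. Skew products over $S^2$ are used to realize index sequences in \cite[Section 3]{LRS}, and a distance function serves as radial displacement in \cite{H}. Blocking orbits with rotating annuli is the idea behind Wilson's plug, which was applied to stability in \cite{BV} and \cite{RS1}. Our contribution is a way of combining these ideas in which every step can be checked directly. The only outside results we use are the basic properties of the fixed point index, for which see \cite{Br} or \cite{JM}.

\bigskip
\centerline{\bf 2. Preliminaries and a basic family of examples.}
\medskip

We write $\inte$, $\cl$ and $\partial$ for interior, closure and boundary, and $\Inv(B,f)=\bigcap_{n\in\Z}f^n(B)$. A fixed point is {\em Lyapunov stable} if each of its neighborhoods contains all forward images of some smaller neighborhood.

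Let $i_X(F,W)$ denote the fixed point index of a continuous map $F:X\to X$ in an open set $W\subset X$. The index is local and additive. We also need the Lefschetz--Hopf theorem for a ball, in the following form: if $K\subset X$ are topological closed balls, possibly equal, then
\begin{equation}\label{LH}
F(K)\subset\inte_X(K)\quad\Longrightarrow\quad i_X(F,\inte_X(K))=1 .
\end{equation}

We identify $(u,t)\in S^2\times\R$ with $e^tu\in\R^3\setminus\{0\}$ and call $t$ the {\em level} of the point. The geodesic distance on $S^2$ is denoted by $d$, and on $S^2\times\R$ we put $d((u,t),(u',t'))=d(u,u')+|t-t'|$.

\medskip
\noindent{\bf 2.1 Examples built from permuted discs.}
\medskip

Let $\mathcal D$ be a nonempty family of pairwise disjoint closed topological discs in $S^2$, and let $U$ be the union of their interiors. Let $P$ be a permutation of $\mathcal D$ such that
\[
\nu_n=\#\{D\in\mathcal D: P^n(D)=D\}
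\]
is finite for all $n\geq1$. Suppose that a homeomorphism $T(u,t)=(g_t(u),t)$ of $S^2\times\R$ and a closed set $Z\subset S^2\times\R$ satisfy:

\smallskip
(A) $g_t(D)\subset\inte(P(D))$ for all $D\in\mathcal D$ and $t\in\R$;

(B) $Z$ contains $\partial U\times\R$ and is disjoint from $U\times\{0\}$;

(C) $Z$ contains no periodic point of $T$.
\smallskip

\noindent Define
\[
V(u,t)=(u,t+\psi(u,t)),\qquad
\psi(u,t)=\begin{cases}\phantom{-}\frac12\,d((u,t),Z)&\text{if }u\in U,\\[2pt]
-\frac12\,d((u,t),Z)&\text{if }u\notin U.\end{cases}
\]

\begin{Prop}
The map $h=V\circ T$, extended by $h(0)=0$, is a homeomorphism of $\R^3$, and it preserves orientation if and only if $T$ does. Moreover $\Fix(h)=\Per(h)=\{0\}$ and
\[
i(h^n,0)=1-\nu_n\qquad\text{for all }n\geq1 .
\]
\end{Prop}

\begin{proof}
Since $Z\supset\partial U\times\R\neq\emptyset$, the function $\psi$ is continuous and bounded. It is $\frac12$-Lipschitz in $t$, so $V$ is an increasing bijection of each line $\{u\}\times\R$. Hence $V$ is a homeomorphism, and replacing $\psi$ by $s\psi$, $0\le s\le1$, gives an isotopy to the identity. As $h$ changes levels by a bounded amount, $h$ and $h^{-1}$ are continuous at $0$.

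\smallskip
{\em Periodic points.} By (A), $h$ maps $U\times\R$ into itself. So a periodic orbit other than $\{0\}$ lies either inside $U\times\R$ or outside it. In both cases the level is monotone along the orbit, hence constant. Thus $T(x)\in Z$ and $h(x)=T(x)$ for every $x$ in the orbit, which contradicts (C).

\smallskip
{\em Indices.} Let $X$ be the closed unit ball, and define $F:X\to X$ by
\[
F(x)=\frac{h^n(x)}{\max\{1,\|h^n(x)\|\}} .
\]
Near $0$ we have $F=h^n$. If $x\neq0$ is fixed by $F$ then, as $h^n(x)\neq x$, we must have $x=(u,0)$ and $h^n(x)=(u,t)$ with $t>0$. The level rises only at steps that land in $U\times\R$, and orbits never leave that set. So $u\in\inte(D)$ for some $D\in\mathcal D$, and $P^n(D)=D$ by (A).

Now let $D$ be any of the $\nu_n$ discs fixed by $P^n$. By (A) and (B), the first application of $h$ strictly raises the level of each point of $D\times\{0\}$, and later ones do not lower it. Thus $h^n(D\times\{0\})\subset\inte(D)\times(0,\infty)$. By compactness the same inclusion holds for the ball $K_D=D\times[-\varepsilon,0]$ if $\varepsilon>0$ is small. Then
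\[
F(K_D)\subset\inte(D)\times\{0\}\subset\inte_X(K_D).
\]
The sets $\inte_X(K_D)$ are disjoint and contain all nonzero fixed points of $F$. Applying \eqref{LH} to $X$ and to each $K_D$, additivity gives $1=i(h^n,0)+\nu_n$.
\end{proof}

\bigskip
\centerline{\bf 3. The homeomorphisms. Proofs of Theorems 1 and 2.}
\medskip

Both proofs use the same discs. Let $q_1<q_2<\cdots$ be the primes, and put
\[
a_k=\lceil c_{q_k}\rceil,\qquad \alpha=1/\sqrt2,\qquad p_k=\lfloor\alpha q_k\rfloor .
\]
Then $0<p_k<q_k$ and $p_k/q_k\to\alpha$. So there is a continuous function $\rho:[-1,1]\to\R$ equal to $\alpha$ on $[-1,0]$ and to $p_k/q_k$ on $I_k=[\frac1{2k+1},\frac1{2k}]$. Using the longitude $\theta$ and the height $z$ on $S^2$, set
\[
R(\theta,z)=(\theta+2\pi\rho(z),z).
\]
This homeomorphism of $S^2$ is an irrational rotation on the equator $E$.

Let $\Delta=\{w\in\mathbb C:|w|\leq3\}$ and let $z_k$ be the midpoint of $I_k$. We place $q_ka_k$ equally spaced copies of $\Delta$, called {\em patches}, in the band $\{z\in I_k\}$:
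\[
e_{k,j}(w)=\Big(\frac{2\pi j}{q_ka_k}+\varepsilon_k\operatorname{Re}w,\ z_k+\varepsilon_k\operatorname{Im}w\Big),
\qquad w\in\Delta,\quad j\in\Z/q_ka_k\Z .
\]
Here $\varepsilon_k>0$ is so small that the patches are disjoint and lie in the band. Since $R\circ e_{k,j}=e_{k,j+p_ka_k}$, the map $R$ permutes these patches in cycles of length $q_k$ and preserves the coordinate $w$.

Let $\mathcal D$ consist of all the discs $D_{k,j}=e_{k,j}(\{|w|\leq2\})$, and let $P$ be the permutation induced by $R$. Then $\partial U=E\cup\bigcup\partial D_{k,j}$. Any map $h$ that the Proposition produces from $\mathcal D$ and $P$ satisfies
\begin{equation}\label{index}
i(h^n,0)=1-\sum_{q_k\mid n}q_ka_k,\qquad\text{so}\qquad
\frac{|i(h^{q_k},0)|}{c_{q_k}}\geq q_k-1\longrightarrow\infty .
\end{equation}

To define $T$, let $\{\gamma_t\}_{t\in\R}$ be a continuous family of homeomorphisms of $\Delta$ which fix $\partial\Delta$ pointwise and map $\{|w|\leq2\}$ into $\{|w|<2\}$. Put
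\begin{equation}\label{g}
g_t\circ e_{k,j}=R\circ e_{k,j}\circ\gamma_t,\qquad g_t=R\ \text{ outside the patches.}
\end{equation}
The diameters of the patches tend to $0$, so $T(u,t)=(g_t(u),t)$ and its inverse are continuous, also along $E\times\R$. Orientation is preserved, because $g_t$ is a rotation on the southern hemisphere. Condition (A) is clear. Furthermore,
\begin{equation}\label{bd}
\Per(g_t)\cap\partial U=\emptyset ,
\end{equation}
since $g_t$ rotates $E$ irrationally, and the points of $\partial D_{k,j}$ enter $U$ and stay there.

We shall build $\gamma_t$ from the following homeomorphisms $\tau_s$ of $\Delta$, $s\in\R$:
\[
\tau_s(re^{i\phi})=\kappa(r)\,e^{i(\phi+s\min\{1,\,3-r\})},\qquad
\kappa(r)=r-\tfrac12\max\{0,1-|r-2|\}.
\]
The map $\tau_s$ rotates the unit disc by $s$ radians, strictly decreases $|w|$ on $\{1<|w|<3\}$, and fixes $\partial\Delta$ pointwise.

\bigskip
\noindent{\bf Proof of Theorem 1.}
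\medskip

Take $\gamma_t=\tau_0$ for all $t$, write $g$ for the map \eqref{g}, and let $Z=\partial U\times\R$. By \eqref{bd} the Proposition applies. It gives an orientation preserving homeomorphism
\[
f(u,t)=\big(g(u),\,t+\varphi(g(u))\big),\qquad 2\varphi(u)=d(u,S^2\setminus U)-d(u,U),
\]
with $\Per(f)=\{0\}$ and with the indices \eqref{index}. Define $U_m$, $\varphi_m$ and $f_m$ in the same way, with the same $g$, but keeping in $\mathcal D$ only the discs with $k\leq m$. The continuous functions $\varphi_m$ increase pointwise to $\varphi$, hence converge uniformly by Dini's theorem. So $f_m\to f$ uniformly on compact sets. The Proposition gives c), because $q_k\mid n$ implies $k\leq n$.

The homeomorphism $(u,t)\mapsto(u,t+\min\{0,\varphi(u)\})$ carries $B$ onto $f(B)\cap B$, which is therefore a ball. On the plane $\{z=0\}$ the map $f$ is a rotation. To finish a), we show that the orbit of $(u,t)$ is unbounded when $u\notin E$.

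If $u$ is interior to a patch, its forward $g$-orbit eventually stays in a compact set $\bigcup_j e_{k,j}(\{|w|\leq\frac32\})$. There $\varphi>0$, so the level tends to $+\infty$ in forward time. Otherwise the $g$-orbit of $u$ stays in the compact set obtained by removing the open patches from the parallel through $u$. This set misses $\cl(U)$, so $\varphi<0$ on it, and the level tends to $+\infty$ in backward time.

The same argument proves b). The first case applies to the patches with $k\leq m$, and the complement in $S^2$ of their interiors is a compact $g$-invariant set on which $\varphi_m<0$. \hfill$\square$

\begin{Remark}
The indices \eqref{index} depend only on the discs and their permutation. We are therefore free to change $\gamma_t$ and to enlarge $Z$, as long as (B) and (C) hold.
\end{Remark}

\medskip
\noindent{\bf Proof of Theorem 2.}
\medskip

We close each column $D_{k,j}\times\R$ with a wall at every odd level. Each wall has a hole, and consecutive holes are not aligned.

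Let $\sigma(w)=w+\frac12\max\{0,1-|w|\}$. This is a $\frac12$-Lipschitz perturbation of the identity supported in the unit disc, hence a homeomorphism of $\Delta$. It commutes with $\tau_0$, which is the identity on the unit disc. The disc $O=\{|w|<\frac15\}$ is disjoint from $\sigma(O)$, since $|\sigma(w)|\geq\frac12-\frac32|w|$. The {\em holes} are the disjoint open subsets
\[
H=\bigcup_{k,j}e_{k,j}(O),\qquad H'=\bigcup_{k,j}e_{k,j}(\sigma(O))
\]
of $U$. With $s(t)=\sin(\pi t/2)$, define $T$ by \eqref{g} and
\[
\gamma_t=\begin{cases}\tau_{s(t)}&\text{if }s(t)\geq0,\\
\sigma\circ\tau_{s(t)}\circ\sigma^{-1}&\text{if }s(t)\leq0.\end{cases}
\]
The two formulas agree when $s(t)=0$, so the family is continuous. Let
\[
Z=(\partial U\times\R)\ \cup\ \big((U\setminus H)\times(1+4\Z)\big)\ \cup\ \big((U\setminus H')\times(3+4\Z)\big).
\]
This set is closed and satisfies (B). A rotation by one radian has no periodic point but its center. So the only periodic point of $\gamma_1=\tau_1$ in $\inte(\Delta)$ is $0\in O$, and the only one of $\gamma_3=\sigma\tau_{-1}\sigma^{-1}$ is $\sigma(0)\in\sigma(O)$. As $g_t$ acts on the coordinate $w$ by $\gamma_t$, this and \eqref{bd} prove (C). By the Proposition, $h=V\circ T$ is an orientation preserving homeomorphism with $\Fix(h)=\Per(h)=\{0\}$, and it satisfies \eqref{index}.

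It remains to prove stability. We claim that both $T$ and $V$ map the set
\[
N=\big(S^2\times(-\infty,1]\big)\ \cup\ \big(H\times[1,2]\big)\ \cup\ \big((U\setminus H')\times[2,3]\big)
\]
into itself. The map $T$ sends each of the three pieces into itself, because $g_t(H)=H$ for $t\in[1,2]$, while $g_t(U)\subset U$ and $g_t(H')=H'$ for $t\in[2,3]$.

For $V$ we look at one line $\{u\}\times\R$ at a time. Since $H\cap H'=\emptyset$,
\[
\{t:(u,t)\in N\}=\begin{cases}
(-\infty,1]&\text{if }u\notin U\text{ or }u\in H',\\
(-\infty,3]&\text{if }u\in H,\\
(-\infty,1]\cup[2,3]&\text{if }u\in U\setminus(H\cup H').
\end{cases}
\]
If $u\notin U$, then $V$ does not raise the level and there is nothing to prove. If $u\in U$, the upper endpoint $b$ of each listed interval satisfies $(u,b)\in Z$, so $V$ fixes $(u,b)$. As $V$ is increasing on the line and $\psi\geq0$ there, we get $t\leq t+\psi(u,t)\leq b$ for all $t\leq b$. Each interval is thus mapped into itself, and the claim follows.

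Therefore $N\cup\{0\}$ is a bounded neighborhood of $0$ which $h$ maps into itself. Finally, $g_t$ and $Z$ are $4$-periodic in $t$, so $h$ commutes with $x\mapsto e^4x$. The sets $e^{-4l}(N\cup\{0\})$, $l\geq 0$, then form a basis of positively invariant neighborhoods of $0$, and $0$ is Lyapunov stable. \hfill$\square$

\bigskip
\noindent{\bf Final Remarks.}
\medskip

i) The stability is uniform in $\{c_n\}$: we have $\|h^n(x)\|\leq e^6\|x\|$ for all $x\in\R^3$ and $n\geq0$. Indeed, a point with level in $(4l-3,4l+1]$, $l\in\Z$, belongs to $e^{4l}N$, so its forward orbit never exceeds the level $4l+3$.

\medskip

ii) As in \cite{RS1}, reflection gives orientation reversing examples. Let $S$ be the reflection in $\{z=0\}$. Redefine $g_t$ on the southern hemisphere so that it commutes with $S$, add to $\mathcal D$ and $Z$ their mirror images, and apply the Proposition to $S\circ T$. Condition (C) persists because $(S\circ T)^2=T^2$, and the bound in i) is unchanged. The index of the $n$-th iterate is $1$ for odd $n$ and $1-2\sum_{q_k\mid n}q_ka_k$ for even $n$.

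\begin{thebibliography}{LRS}

\bibitem[BB]{BB} I. K. Babenko, S. A. Bogatyi, {\em The behaviour of the index of periodic points under iterations of a mapping}, Math. USSR-Izv. 38 (1992), 1--26.

\bibitem[BV]{BV} C. Bonatti, J. Villadelprat, {\em The index of stable critical points}, Topology Appl. 126 (2002), 263--271.

\bibitem[Br]{Br} R. F. Brown, {\em The Lefschetz fixed point theorem}, Scott, Foresman and Co., 1971.

\bibitem[DO]{DO} E. N. Dancer, R. Ortega, {\em The index of Lyapunov stable fixed points in two dimensions}, J. Dynam. Differential Equations 6 (1994), 631--637.

\bibitem[Do]{Do} A. Dold, {\em Fixed point indices of iterated maps}, Invent. Math. 74 (1983), 419--435.

\bibitem[E]{E} D. Erle, {\em Stable equilibria and vector field index}, Topology Appl. 49 (1993), 231--235.

\bibitem[GT]{GT} G. Graff, P. Top\'or, {\em Fixed point indices of iterates of orientation-reversing homeomorphisms}, arXiv:2409.08753.

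\bibitem[H]{H} L. Hern\'andez-Corbato, {\em Indices of fixed points not accumulated by periodic points}, Topol. Methods Nonlinear Anal. 47 (2016), 647--658.

\bibitem[JM]{JM} J. Jezierski, W. Marzantowicz, {\em Homotopy methods in topological fixed and periodic points theory}, Springer, 2006.

\bibitem[LRS]{LRS} P. Le Calvez, F. R. Ruiz del Portal, J. M. Salazar, {\em Indices of the iterates of $\R^3$-homeomorphisms at fixed points which are isolated invariant sets}, J. London Math. Soc. (2) 82 (2010), 683--696.

\bibitem[RP]{RP} F. R. Ruiz del Portal, {\em Planar isolated and stable fixed points have index $=1$}, J. Differential Equations 199 (2004), 179--188.

\bibitem[RS1]{RS1} F. R. Ruiz del Portal, J. M. Salazar, {\em Indices of the iterates of $\R^3$-homeomorphisms at Lyapunov stable fixed points}, arXiv:0704.2402.

\bibitem[RS2]{RS2} F. R. Ruiz del Portal, J. M. Salazar, {\em Realization of all Dold's congruences with stability}, J. Differential Equations 249 (2010), 989--1013.

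\bibitem[SS]{SS} M. Shub, D. Sullivan, {\em A remark on the Lefschetz fixed point formula for differentiable maps}, Topology 13 (1974), 189--191.

\bibitem[W]{W} F. W. Wilson, {\em On the minimal sets of non-singular vector fields}, Ann. of Math. 84 (1966), 529--536.

\end{thebibliography}

\end{document}
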